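\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{{\rr^3}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TL}{\mathbb{T}_L}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\jv}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\begin{document}

\title[From Newton's laws to the Landau equation]
{From Newton's laws to the Landau equation through Kac's particle system}
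\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles on a torus of side $L$, moving according to Newton's laws with a
repulsive pair potential of range one. Only the initial condition is random. We prove that as
$L\to\infty$, on any bounded interval of kinetic times, the law of the whole velocity process is
at relative entropy $O(1)$, uniformly in $N$, from the law of Kac's stochastic system, up to an
event of small probability. Letting then $N\to\infty$, we obtain the homogeneous Boltzmann
equation for all times. Letting finally the strength of the potential tend to zero, we obtain the
nonlinear Landau--Coulomb equation, for all times and far from equilibrium. The limits are taken
in this order, and we get no rate. The proof has two main steps: (i) the impact parameter of any
collision can be moved without visibly changing the past; (ii) such a move makes the next
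encounters of the two colliding particles almost independent and exponentially distributed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Landau equation}
The distribution $f_t$ of the velocities in a spatially homogeneous plasma is expected to solve
\begin{equation}\label{landau}
\partial_t f_t(v)=\mathrm{div}_v\int_\rd a(v-v_*)\big[f_t(v_*)\nabla f_t(v)-f_t(v)\nabla f_t(v_*)\big]dv_*,
\qquad a(z)=|z|^{-1}\Pi_z,
\end{equation}
where $\Pi_z$ is the orthogonal projection onto $z^\perp$. Fournier and Guillin \cite{fg} derived
the variants with $a(z)=|z|^{2+\gamma}\Pi_z$, $\gamma\in[0,1]$, from a conservative stochastic
particle system in the spirit of Kac \cite{kac}. The Coulomb case \eqref{landau} has since been
treated by Feng and Wang \cite{fw1,fw2} and Tabary \cite{t1}.

In these works the particles already form a Markov process: the randomness of the collisions is a
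postulate. Kac's models stand in for a mechanical system, and the question behind them is whether
this randomness, and then the kinetic equation, follow from Newton's laws. We show that they do
when the container is very large compared with the range of the forces, but very small compared
with the mean free path.

\subsection{Notation}
We write $\jv v=(1+|v|^2)^{1/2}$ and $m_p(f)=\int\jv v^pf(dv)$. The Wasserstein distance of order
one is $\cW_1$, the entropy of a density is $H(f)=\int f\log f$, and $H(\cdot|\cdot)$ is the
relative entropy. We often use that $P(G)\le H(P|Q)+\log Q(e^G)$ and that, on a compact space,
$H(P|Q)$ is the supremum of $P(G)-\log Q(e^G)$ over continuous $G$. For $z\ne0$, $D_z$ is the open
unit disc of $z^\perp$. Finally, $(\varphi\oplus\varphi)(v,v_*)=\varphi(v)+\varphi(v_*)$.

\subsection{Newton's system}
In the whole paper, $T>0$ is arbitrary, $f_0$ is a probability density on $\rd$ with
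$f_0(v)\le Ce^{-c|v|^2}$ for some $C,c>0$, and
\begin{equation}\label{pot}
\Phi(x)=\phi(|x|)\in C^2(\rd),\quad \phi=0\hbox{ on }[1,\infty),\quad
\phi\hbox{ is real analytic with }\phi'<0\hbox{ on }(0,1).
\end{equation}
An example is $\Phi(x)=(1-|x|^2)_+^3$. On the torus $\TL=\rd/L\zz^3$, with $L>2$, we consider
\begin{equation}\label{newton}
\dot X_i=V_i,\qquad \dot V_i=-\sum_{j\ne i}\nabla\Phi(X_i-X_j),\qquad i=1,\dots,N.
\end{equation}
The initial positions are uniform on $\TL$, the initial velocities have the density $f_0$, and
these $2N$ variables are independent. There is no other randomness. The mean free time is of order
$$
\Lambda=L^3/N,
$$
and we set $\mu^{N,L}_t=N^{-1}\sum_1^N\delta_{V_i(\Lambda t)}$. To disregard the short periods
during which a collision is in progress, we call $\bar V^L_t$ the value of $V=(V_1,\dots,V_N)$ at
the last time $s\le\Lambda t$ when no two particles are at distance less than $1$ (and $V(0)$ if
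there is no such time).

\subsection{Kac's system}
Consider two isolated particles with velocities $v,v_*$, put $z=v-v_*$, and assume that their
relative position arrives along the line $b+\rr z$, with $b\in D_z$. They leave with velocities
$v'=(v+v_*+z')/2$ and $v_*'=(v+v_*-z')/2$, where
$$
z'=\cos\theta\;z+\sin\theta\;|z|\,b/|b|
$$
and $\theta=\theta(|b|,|z|)$ is the deflection angle of $\Phi$. We set
$$
\cB\psi(v,v_*)=|z|\int_{D_z}\big[\psi(v',v_*')-\psi(v,v_*)\big]db .
$$
Kac's system is the Markov process on $(\rd)^N$ with generator $N^{-1}\sum_{i<j}\cB_{ij}$, where
$\cB_{ij}$ acts on $(v_i,v_j)$. We denote by $Q_N$ its law on $[0,T]$, when it starts from
$f_0^{\otimes N}$. The associated Boltzmann equation is
\begin{equation}\label{boltz}
\frac d{dt}\int\varphi\,df^\Phi_t=\frac12\iint\cB(\varphi\oplus\varphi)\,df^\Phi_t\,df^\Phi_t
\quad\hbox{for all }\varphi\in C_b(\rd),\qquad f^\Phi_0=f_0 .
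\end{equation}
It has a unique solution with locally bounded fourth moment, see Proposition \ref{kacp}.

\subsection{Main results}
Our first result compares the two particle systems.

\begin{thm}\label{mr1}
There is a constant $C$, depending only on $f_0$ and $T$, such that the following holds for all
$N\ge C$. The laws of $(\bar V^L_t)_{t\in[0,T]}$ are tight in the Skorokhod space as $L\to\infty$.
For each limit point $P_N$, there is a law $\hat P_N$ such that
$$
H(\hat P_N|Q_N)\le C\qquad\hbox{and}\qquad\|P_N-\hat P_N\|_{TV}\le C/\log N .
$$
In particular, for any sequence of events, $Q_N(A_N)\to0$ implies $P_N(A_N)\to0$.
\end{thm}

This entropy concerns the whole trajectories of all the particles, and it is not divided by $N$.
Every law of large numbers for Kac's system thus passes to Newton's system. One should not expect
that $P_N=Q_N$: two particles on a torus form a periodic Lorentz gas, of which the free paths are
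not exponentially distributed \cite{ms}.

\begin{thm}\label{mr2}
For all $\e>0$,
$$
\lim_{N\to\infty}\limsup_{L\to\infty}\Pr\Big(\sup_{[0,T]}\cW_1(\mu^{N,L}_t,f^\Phi_t)\ge\e\Big)=0 .
$$
\end{thm}

We next weaken the interaction. For $b\in\rr^2$, let $\bar\Phi(b)=\int_\rr\Phi(b,s)ds$, and put
$$
c_\Phi=\int_{\rr^2}|\nabla\bar\Phi(b)|^2db,\qquad T_\alpha=\frac4{c_\Phi\alpha^2}.
$$
Let $\mu^{N,L,\alpha}_t$ be the empirical measure of the velocities at time $\Lambda T_\alpha t$,
for the system \eqref{newton} with potential $\alpha\Phi$.

\begin{thm}\label{mr3}
Let $f$ be a positive solution to \eqref{landau} starting from $f_0$, continuous on
$[0,T]\times\rd$ and classical for $t>0$, such that for some $C,c>0$,
\begin{equation}\label{reg}
f_t(v)\le Ce^{-c|v|^2},\qquad|\nabla\log f_t(v)|\le C\jv v,\qquad|\nabla^2\log f_t(v)|\le C\jv v^2 .
\end{equation}
Then for all $\e>0$,
$$
\lim_{\alpha\to0}\limsup_{N\to\infty}\limsup_{L\to\infty}
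\Pr\Big(\sup_{[0,T]}\cW_1(\mu^{N,L,\alpha}_t,f_t)\ge\e\Big)=0 .
$$
\end{thm}

Such a solution exists for every $T$ as soon as $f_0$ itself satisfies \eqref{reg}. Indeed,
Guillen and Silvestre \cite{gs} showed that the solution is global and smooth, and Feng and Wang
\cite[Proposition 1.6]{fw2} showed that \eqref{reg} propagates (their normalization of momentum
and energy is no restriction). There is thus no smallness condition, on the time or on the data.

A diagonal extraction gives $N_L\to\infty$ and $\alpha_L\to0$ along which the convergence holds.
By exchangeability, the law of any $k$ velocities then tends to $f_t^{\otimes k}$.

Let us be clear about what is not proved. The functions $N_L$ and $\alpha_L$ are not explicit, and
the limit equations are spatially homogeneous. We reach neither the Boltzmann--Grad scaling
$N\simeq L^2$ nor the usual weak coupling scaling $N\simeq L^3$, $\alpha\simeq L^{-1/2}$.

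\subsection{References}
The passage from Kac's system to the Boltzmann equation goes back to Kac \cite{kac}, and to
Sznitman \cite{sz} for hard spheres. Time-uniform results are due to Mischler and Mouhot \cite{mm}.
For the Landau equation, see Carrapatoso \cite{c} and \cite{fg,fw1,fw2,t1}.

Starting from Newton's laws, Lanford \cite{lan} obtained the Boltzmann equation for a fraction of
the mean free time. For short range potentials, see \cite{gst,pss}, with the same restriction. Deng,
Hani and Ma \cite{dhm1,dhm2} removed this restriction for hard spheres, in the Boltzmann--Grad
scaling and for inhomogeneous data. Their scaling is much harder than ours. On the other hand, the
Landau equation requires soft potentials and about $\alpha^{-2}$ mean free times, so that it does
not follow from these works.

Linear Landau equations have been derived for one particle in a random environment
\cite{kp,dgl,dr}, and Le Bihan \cite{lb} obtained the linearized equation for the fluctuations
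around equilibrium. For the nonlinear equation, Bobylev, Pulvirenti and Saffirio \cite{bps} proved
consistency at first order in time. We know of no earlier derivation of \eqref{landau} from a
Hamiltonian system in any scaling, nor of a comparison between such a system and Kac's process.

Several of our ideas come from hyperbolic dynamics. We follow convex wave fronts as Sinai \cite{si}
did, and we keep track of the densities they carry, as in the method of standard pairs \cite{cd}.
That method was used by Dolgopyat and Liverani \cite{dl} to derive an energy exchange process from
coupled geodesic flows. Marklof and Str\"ombergsson \cite{ms} showed, for the periodic Lorentz gas,
that each collision supplies the randomness needed for the next flight. They rely on Ratner's
theorem. Having many particles, we can replace it by Parseval's identity. Section
\ref{secweak} adapts Villani's treatment \cite{v} of grazing collisions and the relative entropy
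method of Tabary \cite{t2}.

\subsection{Scheme of the proofs}
We attach to each pair of particles a {\it mark}: the time and impact parameter of the next
collision it would have if both particles went straight on. After a collision, $2N-3$ marks are
renewed. Kac's system is obtained when the new marks are independent, with exponential times and
uniform impact parameters. We show that for Newton's system, conditionally on all the earlier marks,
they have this law up to a relative entropy of order $1/N$. There are about $N$ collisions, whence
Theorem \ref{mr1}.

We freeze the initial velocities and vary the initial positions. The resulting front stays convex,
and each collision expands it by a factor $\Lambda$ in two directions. We can therefore move the
impact parameter of the $m$-th collision by a small amount $\eta$, independent of $L$, while the
earlier marks hardly move and the volume is almost preserved. This is where the direction of time
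enters.

The outgoing velocities can thus be averaged over a small cap. As a function of the position of a
third particle, a new mark is essentially a trigonometric polynomial with boundedly many
frequencies, and these frequencies change completely inside the cap. Hence the averaged law of the
new marks is the same for most positions of the other particles. Finally, $N$ being fixed, the law
of the system is dominated by a multiple of a Gibbs measure, so that exceptional positions are not
seen.

\subsection{Plan of the paper}
Section \ref{seckac} contains standard facts on scattering and on Kac's system. We study straight
lines on a large torus in Section \ref{seclines} and discard the pathological trajectories in
Section \ref{secgood}. The central proposition is proved in Section \ref{seccentral}. We deduce
Theorems \ref{mr1} and \ref{mr2} in Section \ref{seccomp}, and Theorem \ref{mr3} in Section
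\ref{secweak}.

\section{Scattering and Kac's system}\label{seckac}

When a collision starts, the relative position is a unit vector $\nu$ with $z\cdot\nu<0$, and
$b=\Pi_z\nu$. Let $\cO$ be the set of such $(\nu,z)$ for which $b\ne0$ and
$\partial_1\theta(|b|,|z|)\ne0$.

\begin{lem}\label{scat}
The function $\theta$ is analytic on $(0,1)\times(0,\infty)$. The set $\cO$ is open and, for each
$z\ne0$, contains almost all the incoming $\nu$. On $\cO$, the duration of the collision and the
exit state are $C^1$, and the derivative of $b\mapsto z'$ is an isomorphism from $z^\perp$ to
$z'^\perp$.
\end{lem}

\begin{proof}
For $\beta\in(0,1)$ and $r>0$, the function $U(\varrho)=1-\beta^2/\varrho^2-4\phi(\varrho)/r^2$ has a
positive derivative, hence a unique and simple zero $\varrho_0\in(\beta,1)$. The collision thus has a
finite duration and a transversal exit, and
$\theta=\pi-2\beta\int_{\varrho_0}^\infty\varrho^{-2}U^{-1/2}d\varrho$. Split this integral at some
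fixed $\varrho_1\in(\varrho_0,1)$. The outer part is analytic in $(\beta,r)$. So is the inner part,
by \eqref{pot} and the substitution $\varrho=\varrho_0+(\varrho_1-\varrho_0)s^2$. The force being
repulsive, $0<\theta<\pi$. Since $\theta\to0$ as $\beta\to1$, the zeros of
$\partial_1\theta(\cdot,r)$ are isolated. Finally, the flow is $C^1$, and the Jacobian of
$b\mapsto z'$ is $r^2\sin\theta\,|\partial_1\theta|/\beta$.
\end{proof}

On each sphere $\{v+v_*,|z|\hbox{ fixed}\}$, the kernel of $\cB$ depends only on the angle between
$z$ and $z'$. Hence $\cB$ is symmetric in $L^2(\rr^6)$. For a density $G$ on $\rr^6$, we set
$$
\cE(G)=\int_{\rr^6}|z|\int_{D_z}\Big(\sqrt{G(v',v_*')}-\sqrt{G(v,v_*)}\Big)^2db\,dv\,dv_* .
$$
For a trajectory of Kac's system, let $Y$ be the sum, over the collisions occurring in $[0,T]$, of
$\jv{v_i}^2+\jv{v_j}^2$, where $(i,j)$ is the colliding pair. Let $V_0\in\rr^{3N}$ be the initial
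condition and $\mu^N_t$ the empirical measure.

\begin{prop}\label{kacp}
(i) There are $K$ and $C$, depending only on $f_0$ and $T$, such that the event
$\Omega=\{|V_0|^2<KN,\;Y\le KN\}$ satisfies $Q_N(\Omega^c)\le C/N$.

(ii) Equation \eqref{boltz} has a unique solution with locally bounded fourth moment. It conserves
energy, all its moments are locally bounded, and $\sup_{[0,T]}\cW_1(\mu^N_t,f^\Phi_t)\to0$ in
$Q_N$-probability.

(iii) For all $t\ge0$, $H(f^\Phi_t)+\int_0^t\cE(f^\Phi_s\otimes f^\Phi_s)ds\le H(f_0)$.
\end{prop}

\begin{proof}
We work on the event $\{m_2(\mu^N_0)\le m_2(f_0)+1\}$, of which the complement has probability
$O(1/N)$. For $p\ge4$ even, conservation of energy gives
$$
\jv{v'}^p+\jv{v'_*}^p-\jv v^p-\jv{v_*}^p\le C_p\big(\jv v^{p-2}\jv{v_*}^2+\jv v^2\jv{v_*}^{p-2}\big).
$$
By H\"older's inequality, the drift of $m_p(\mu^N_t)$ is then at most $C_pm_2m_p\le C_p'm_p$. All the
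moments thus have bounded expectations on $[0,T]$. It follows that the martingale parts of
$m_4(\mu^N_t)$ and of $Y/N$ have variances $O(1/N)$. By the Doob and Gronwall inequalities,
$\sup_{[0,T]}m_4(\mu^N_t)\le C$ outside an event of probability $O(1/N)$. The drift of $Y/N$ being
at most $Cm_3$, (i) follows.

For $\varphi\in C_b$, the martingale part of $\int\varphi\,d\mu^N_t$ also has variance $O(1/N)$, and
$\cB(\varphi\oplus\varphi)$ is continuous and bounded by $C|z|$. Hence $(\mu^N)$ is tight and its limit
points solve \eqref{boltz}, with bounded moments. For two such solutions $f,g$, put $h=f-g$.
Conservation of energy in a collision gives, as in \cite{ark},
$$
\frac d{dt}\int\jv v^2|h|(dv)\le\pi\iint|v-v_*|\jv{v_*}^2|h|(dv)(f+g)(dv_*)
\le Cm_3(f+g)\int\jv v^2|h|(dv).
$$
This proves (ii).

Let $F_t$ be the density of Kac's system and $F^{(2)}_t$ its two-particle marginal. We use the
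symmetry of $\cB$, the inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, and the fact that
taking marginals decreases the Hellinger distance. This gives
$H(F_t)+(N-1)\int_0^t\cE(F^{(2)}_s)ds\le NH(f_0)$. By superadditivity of the entropy,
$H(f_t^\Phi)\le\liminf H(F_t)/N$, and the convergence $F^{(2)}_s\to f^\Phi_s\otimes f^\Phi_s$ given by
(ii) holds weakly in $L^1$. The functional $\cE$ is convex and, by Fatou's lemma, lower
semicontinuous in $L^1$. It is thus weakly lower semicontinuous, and (iii) follows.
\end{proof}

\section{Straight lines on a large torus}\label{seclines}

In Sections \ref{seclines}--\ref{seccentral}, $N$ is fixed, $L$ is large, and the constants may
depend on $N,T,\Phi,f_0$.

\subsection{Marks}
A {\it line} is a pair $(y,z)$ with $y\in\rd$ and $z\ne0$. It stands for the relative motion
$s\mapsto y+sz$. For $n\in L\zz^3$, the rescaled time and the vector of closest approach to $n$ are
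$$
t_n=\frac{(n-y)\cdot z}{\Lambda|z|^2},\qquad b_n=\Pi_z(y-n).
$$
Among the $n$ with $t_n\in[0,T)$ and $|b_n|<1$, select the one with the smallest $t_n$. The {\it mark}
of the line is $\xi(y,z)=(t_n,b_n)$, and $\xi(y,z)=\partial$ if there is no such $n$. It is periodic in
$y$. It belongs to the one-point compactification $\cM$ of $[0,T)\times\{|b|\le1\}$, the added point
being $\partial$. We introduce three measures on $\cM$:
\begin{itemize}
\item $\sigma_z=N^{-1}|z|\,dt\,db$ on $[0,T)\times D_z$, with total mass $\rho_z=\pi|z|T/N$;
\item $q_z=e^{-\pi|z|t/N}\sigma_z+e^{-\rho_z}\delta_\partial$, the law of a mark in Kac's system;
\item $\lambda_z$, the law of $\xi(y,z)$ when $y$ is uniform on $\TL$. It depends on $L$.
\end{itemize}

\begin{lem}\label{count}
Let $r>0$, let $\omega$ be a random unit vector with a continuous density $p$, and let
$h:S^2\to\rd$ be continuous. For the line $(h(\omega),r\omega)$ and for
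$g\in C_c([0,\infty)\times\rd\times S^2)$,
$$
\lim_{L\to\infty}\E\sum_{n\ne0,\;t_n\ge0}g(t_n,b_n,\omega)
=\frac rN\,\E\int_0^\infty\!\!\int_{\omega^\perp}g(t,b,\omega)\,db\,dt .
$$
\end{lem}

\begin{proof}
Put $\hat n=n/|n|$. The term of index $n$ vanishes unless $|n|\le C\Lambda$ and
$|\omega-\hat n|\le C/|n|$. In that case, $t_n=|n|/(r\Lambda)+o(1)$ and
$b_n=\Pi_nh(\hat n)+|n|\Pi_n\omega+o(1)$, uniformly in $n$ because $|n|\ge L$. Its expectation is thus
$$
|n|^{-2}\Big[p(\hat n)\int_{n^\perp}g\Big(\frac{|n|}{r\Lambda},b,\hat n\Big)db+o(1)\Big].
$$
We have $\sum_{0<|n|\le C\Lambda}|n|^{-2}=O(1)$, and the main terms form a Riemann sum with
relative mesh $L/\Lambda\to0$. It converges to the announced limit, since $r\Lambda/L^3=r/N$.
\end{proof}

We say that $z$ is {\it resonant} if, for the line $(0,z)$, some $n\ne0$ satisfies $t_n\in[0,T]$ and
$|b_n|\le2$.

\begin{lem}\label{law}
(i) On $\cM\setminus\{\partial\}$, $\lambda_z\le\sigma_z$, with equality if $z$ is not resonant.

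(ii) If $z$ is random, with a law not depending on $L$, if $|z|\le r$ and if $z/|z|$ has a density,
then $\limsup_L\Pr(z\hbox{ is resonant})\le4\pi rT/N$.

(iii) Assume that $\rho_z\le1$. If a probability measure $\lambda$ satisfies $\lambda\le\sigma_z$ on
$\cM\setminus\{\partial\}$, then $H(\lambda|q_z)\le4\rho_z$. Moreover,
$H(\lambda_z|q_z)\le\rho_z^2+3\rho_z\indiq_{\{z\hbox{\scriptsize\ is resonant}\}}$.
\end{lem}

\begin{proof}
If $\xi(y,z)=(t,b)$, then $y=b-t\Lambda z$ in $\TL$. The map $(t,b)\mapsto b-t\Lambda z$ has Jacobian
$\Lambda|z|=L^3|z|/N$. It is injective from $[0,T)\times D_z$ to $\TL$ if $z$ is not resonant. This
gives (i).

In (ii), we may increase $|z|$ to $r$ and, by approximation in $L^1$, assume that the density is
continuous. Lemma \ref{count} then applies.

For (iii), write $\lambda(\{\partial\})=1-\rho_z+d$ with $d\in[0,\rho_z]$. The set
$\cM\setminus\{\partial\}$ contributes at most $\rho_z^2$ to the entropy. The point $\partial$
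contributes at most $\log(1+de^{\rho_z})\le3d$.
\end{proof}

A line is {\it $\kappa$-clear} if every $n$ with $t_n\in[0,T+\kappa]$ and $|b_n|\le1+\kappa$ satisfies
$t_n>\kappa$ and $|b_n|<1-\kappa$. The volume computation above shows that for $y$ uniform on $\TL$
and $\kappa\in(0,1)$,
\begin{equation}\label{clear}
\Pr\big((y,z)\hbox{ is not $\kappa$-clear}\big)\le C\kappa|z| .
\end{equation}
Clear lines have stable marks, in the following sense.

\smallskip

\noindent{\bf(S)} {\it Let $(y,z)$ be $\kappa$-clear, with $|z|\ge\kappa$, and let
$|\tilde y-y|+\Lambda|\tilde z-z|\le\eta$. Assume either that $y$ is at distance at least $\kappa L/2$
from $L\zz^3$, or that both lines start from the unit sphere and point outwards. If $\eta$ is small
and $L$ is large, then $(\tilde y,\tilde z)$ is $\kappa/2$-clear. The distance between the two marks
tends to $0$, uniformly, as $L\to\infty$ and $\eta\to0$.}

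\smallskip

\noindent Indeed, the two motions stay $C\eta$-close for a time $(T+1)\Lambda$. They thus meet the same
balls $B(n,1)$ in the same order, each $b_n$ moves by $O(\eta)$ and each $t_n$ by $O(1/\Lambda)$.

\subsection{Independence of the marks}
Below, integrals over $\TL$ are taken with respect to the uniform probability measure. For $J>0$, let
$$
\cF(z)=\{\ell\in\zz^3:\ |\ell|\le JL,\ |\ell\cdot z|\le JL^{-2}\}.
$$

\begin{lem}\label{band}
Let $g\in C(\cM)$ with $|g|\le1$, and let $\e\in(0,1)$. There is $J$ such that for $L$ large and
$\e\le|z|\le1/\e$, the function $y\mapsto g(\xi(y,z))$ is $\e$-close in $L^1(\TL)$ to a trigonometric
polynomial $\sum_{\ell\in\cF(z)}c_\ell e^{2i\pi\ell\cdot y/L}$ which is bounded by $1$ and has
$c_0=\lambda_z(g)$.
\end{lem}

\begin{proof}
Replace $y$ by $y+h+s\Lambda z$, with $s\ge0$. If the line is $\kappa$-clear, starts at distance at
least $\kappa L$ from $L\zz^3$, and if $|h|+s$ is much smaller than $\kappa$, this moves the mark only
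slightly in $\cM$. By \eqref{clear}, our function therefore changes little in $L^1$ under such a
translation when $|h|+s$ is small, uniformly in $L$ large and in $z$. The same is true for $s<0$, by
translation invariance of the norm. Now convolve it with the law of
$\delta\zeta+\delta\zeta'\Lambda z$, where $\delta$ is small and $\zeta\in\rd$, $\zeta'\in\rr$ are
independent, with compactly supported characteristic functions. The remaining frequencies satisfy
$|\ell|/L\le C/\delta$ and $\Lambda|\ell\cdot z|/L\le C/\delta$.
\end{proof}

\begin{lem}\label{indep}
(i) Let $(v_k)_{k\le N}$ be i.i.d. with density $f_0$, and $g_{kl}\in C(\cM)$. As $L\to\infty$,
$$
\E\Big|\int_{\TL^N}\prod_{k<l}g_{kl}\big(\xi(x_k-x_l,v_k-v_l)\big)dx-\prod_{k<l}\lambda_{v_k-v_l}(g_{kl})\Big|\to0 .
$$

(ii) Let $u_3,\dots,u_N\in\rd\setminus\{0\}$, and let $w$ be a random vector having a density on a
sphere centered at $0$. Put $z_{1k}=w-u_k$ and $z_{2k}=-w-u_k$. Let $g_{ak}\in C(\cM)$, and let
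$h_{ak}\in\rd$ and $\chi\in[-1,1]$ be measurable functions of $w$, possibly depending on $L$. Then,
the products being over $a\in\{1,2\}$ and $k\ge3$,
$$
\int_{\TL^{N-2}}\Big|\E\Big[\chi\Big(\prod g_{ak}\big(\xi(y_k+h_{ak},z_{ak})\big)
-\prod\lambda_{z_{ak}}(g_{ak})\Big)\Big]\Big|\,dy_3\cdots dy_N\to0 .
$$
\end{lem}

\begin{proof}
We may assume that the test functions are bounded by $1$. It suffices to treat the trigonometric
polynomials of Lemma \ref{band}, with $J$ fixed.

\step1 We prove (i). For $\ell\ne0$ and any $v_k$, we have
$\Pr(\ell\in\cF(v_k-v_l)\,|\,v_k)\le CL^{-2}/|\ell|$, so that $\E\#\cF(v_k-v_l)\le C$. The two products
have the same integral unless there are $\ell_{kl}=-\ell_{lk}\in\cF(v_k-v_l)$, not all zero, with
$\sum_l\ell_{kl}=0$ for each $k$. If $\ell_{kl}\ne0$, then $\ell_{kl}=-\sum_{l'\ne l}\ell_{kl'}$ belongs
to a set which does not depend on $v_l$ and of which the cardinality is tight. Given the other
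velocities, each nonzero element of this set lies in $\cF(v_k-v_l)$ with probability $O(L^{-2})$.

\step2 We turn to (ii). Let $\Delta_w(y)$ be the difference of the two products. Its frequencies
belong to
$$
\Sigma(w)=\big\{(\ell_{1k}+\ell_{2k})_{k\ge3}:\ \ell_{ak}\in\cF(z_{ak}),\hbox{ not all zero}\big\}.
$$
For $\tilde w$ an independent copy of $w$, Parseval's identity gives
$$
\int|\E[\chi\Delta_w(y)]|^2dy\le\E\Big|\int\Delta_w\Delta_{\tilde w}\,dy\Big|
\le4\Pr\big(\Sigma(w)\cap\Sigma(\tilde w)\ne\emptyset\big).
$$
We show that this probability tends to $0$. By absolute continuity, we may assume that $w$ is uniform
on its sphere. Then $w\cdot e$ is uniform on an interval for each unit vector $e$. Hence
\begin{equation}\label{strip}
\Pr(\ell\in\cF(w-u))\le CL^{-2}/|\ell|\quad\hbox{for }\ell\ne0,\qquad\E\#\cF(w-u)\le C,
\end{equation}
for all $u\in\rd$. In particular, $\#\Sigma(\tilde w)$ is tight. It thus suffices to show that for
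$u\ne0$, uniformly in $M\in\zz^3$, the following event has a vanishing probability: there are
$\ell\in\cF(w-u)$ and $\ell'\in\cF(w+u)$, not both zero, with $\ell+\ell'=M$.

\step3 If $M=0$, then $\ell\ne0$ belongs to $\cF(u)\cap\cF(w)$. The slab $\cF(u)$ has at most $CR^2$
points in the ball of radius $R\ge1$. By \eqref{strip}, the probability is at most
$CL^{-2}\sum_{\ell\in\cF(u)\setminus\{0\}}|\ell|^{-1}\le C/L$.

Assume now that $M\ne0$. There are $O(L)$ vectors $\ell$ collinear to $M$, and each contributes
$O(L^{-2})$ by \eqref{strip}. For any other $\ell$, the component of $\ell'=M-\ell$ orthogonal to $\ell$
has norm $|M\times\ell|/|\ell|\ge1/(JL)$. Given $\ell\cdot w$, the vector $w$ is uniform on a circle
orthogonal to $\ell$, of some radius $\varsigma$. The conditional probability that
$\ell'\in\cF(w+u)$ is then at most $C(L\varsigma)^{-1/2}$. By \eqref{strip}, the cases where
$\varsigma\ge L^{-1/2}$ contribute $O(L^{-1/4})$ in total. Finally, if $\varsigma<L^{-1/2}$ for some
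nonzero $\ell\in\cF(w-u)$, then $w$ is within $L^{-1/2}$ of $\rr\ell$. This forces
$|w\cdot(w-u)|\le CL^{-1/2}$, which has probability $O(L^{-1/2})$ because $u\ne0$.
\end{proof}

\section{Good trajectories}\label{secgood}

\subsection{The flux measure}
An {\it entry state} is a configuration, together with a pair $i<j$, such that $\nu=x_i-x_j$ is a
unit vector and $z=v_i-v_j$ satisfies $z\cdot\nu<0$. Its coordinates are the pair, $\nu$, the
velocities $V$, the midpoint of the pair, and the other $N-2$ positions. Let $\fm$ be the measure
$|z\cdot\nu|e^{-c|V|^2}d\nu\,dV$ times the uniform law of these $N-1$ positions. Its mass does not
depend on $L$.

Let $\mathcal H=|V|^2/2+\sum_{i<j}\Phi(x_i-x_j)$. Since $\Phi$ is bounded, the initial density is at
most $CL^{-3N}e^{-2c\mathcal H}$, which is invariant. We compute the flux of this invariant measure
and use that $\Phi\ge0$ and $\Lambda/L^3=1/N$. For any time interval $I$ and any set $B$ of entry
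states, we get
\begin{equation}\label{flux}
\E\,\#\{t\in I:\ (X,V)(\Lambda t)\in B\}\le C|I|\,\fm(B).
\end{equation}

Consider an entry state with $(\nu,z)\in\cO$. Let the pair complete its two-body collision, while the
other particles move freely. At the exit time, the relative position and velocity of each pair define
its {\it outgoing line}. The {\it new marks} of the entry state are the marks of the outgoing lines
of the $2N-3$ pairs that meet $\{i,j\}$.

We fix open sets $\cO_\kappa$, increasing to $\cO$ as $\kappa\downarrow0$, such that the closure of
$\cO_\kappa$ is a compact subset of $\cO_{\kappa/2}$. An entry state is {\it $\kappa$-regular} if
\begin{itemize}
\item $(\nu,z)\in\cO_\kappa$ and $|V|<1/\kappa$;
\item all the relative speeds, before and after the collision, exceed $\kappa$;
\item all the other pairs are at distance greater than $\kappa L$.
\end{itemize}
It is {\it $\kappa$-good} if moreover all its outgoing lines are $\kappa$-clear. The initial state
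is $\kappa$-good if $|V|<1/\kappa$, if all the relative speeds exceed $\kappa$, if all the distances
exceed $\kappa L$, and if the lines of all the pairs are $\kappa$-clear.

\begin{lem}\label{good}
It holds that $\lim_{\kappa\to0}\limsup_L\fm(\hbox{not $\kappa$-good})=0$. Consequently, the initial
state and all the entry states before time $\Lambda T$ are $\kappa$-good, with a probability tending
to $1$ as $L\to\infty$ and then $\kappa\to0$.
\end{lem}

\begin{proof}
Regularity holds outside a set of small measure by Lemma \ref{scat}. Under $\fm$, given $\nu$ and
$V$, the outgoing line of any pair other than $(i,j)$ starts from a uniform point, and we use
\eqref{clear}. For the pair $(i,j)$, fix $V$ and localize $\nu$ by a continuous partition of unity on
$\cO$. By Lemma \ref{scat}, $z'/|z|$ then has a continuous density, and the exit point is a continuous
function of it. Lemma \ref{count} shows that in the limit, the proportion of lines which are not
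$\kappa$-clear is at most $C\kappa|z|$. The last claim follows from \eqref{flux}, and from
\eqref{clear} for the initial state.
\end{proof}

\subsection{The record}\label{record}
When all these states are $\kappa$-good and $L$ is large, the trajectory is a succession of isolated
binary collisions. They last at most $C_\kappa$ and are separated by at least $\kappa\Lambda/2$. Let
$Z_m$ be the $m$-th entry state and $\tau_m$ its time. We call $\bc_m$ the list made of
$t_m=\tau_m/\Lambda$, the colliding pair, its impact vector, and all the velocities after the collision.
We call $\br_m$ the new marks of $Z_m$, and $\br_0$ the initial marks of all the pairs. The {\it record}
is the finite sequence
$$
V_0,\ \br_0,\ \bc_1,\ \br_1,\ \bc_2,\ \br_2,\ \dots
$$
where $V_0=V(0)$ and only the collisions with $t_m<T$ are listed. On the event, of vanishing
probability, where this description fails, we give the record an arbitrary value.

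By \eqref{flux}, the length of the record has bounded expectation, and collisions close to time $T$
are unlikely. The laws of the records are thus tight. We fix a sequence $L\to\infty$ along which they
converge, and call $P$ the limit. By Lemma \ref{good}, $\bar V^L$ converges along this sequence to the
step process which jumps, at each $t_m$, to the velocities listed in $\bc_m$.

The margins $\kappa$ do not depend on $L$. Hence the following rule, which holds up to errors
$O(1/\Lambda)$ on the times, holds exactly under $P$.

\smallskip

\noindent{\bf(R)} {\it A mark $(t,b)$ created at time $t_m$, with $t_0=0$, sets an alarm at time $t_m+t$
for its pair. Each new mark, even $\partial$, cancels the previous alarm of that pair. The next collision
occurs at the earliest alarm, if it is less than $T$, with the corresponding pair and impact vector.}

\smallskip

Let $Q$ be the law of the record which starts from $V_0\sim f_0^{\otimes N}$, obeys (R), and in which
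the marks of $\br_m$ are drawn independently, the one of the pair $(k,l)$ having the law $q_{v_k-v_l}$.
We denote this product law by $q^{(m)}$. By the lack of memory of the exponential distribution, the
velocity process has the law $Q_N$ under $Q$.

\section{A central proposition}\label{seccentral}

For $A$ an antisymmetric $3\times3$ matrix, let $R_A$ replace $\nu$ by $e^A\nu$ in an entry state,
all the other coordinates being unchanged. Fix $m\ge1$. Let $\cG_\kappa$ be the event where
$\tau_m<\Lambda T$, the initial state and $Z_1,\dots,Z_{m-1}$ are $\kappa$-good, and $Z_m$ is
$\kappa$-regular.

\begin{prop}\label{central}
Let $\Psi$ be a continuous, compactly supported function of $(V_0,\br_0,\dots,\br_{m-1},\bc_m)$, set to
$0$ when there are fewer than $m$ collisions. Let $G\in C(\cM^{2N-3})$, and write $G(Z)$ for its value at
the new marks of $Z$. Then
$$
\lim_{\kappa\to0}\limsup_{\eta\to0}\limsup_{L\to\infty}\sup_{|A|\le\eta}
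\Big|\E[\Psi\,G(Z_m)]-\E[\Psi\,G(R_AZ_m)\indiq_{\cG_\kappa}]\Big|=0 .
$$
\end{prop}

\begin{proof}
We fix $\kappa$, on which the constants may depend, as well as on $m$. In Steps 1 and 2 we also fix
$V_0$, and we regard $\cG_\kappa\subset\cG_{\kappa/2}$ as open sets of initial positions
$X_0\in\TL^N$. The estimates are uniform in $V_0$.

\step1 We linearize the dynamics at a point of $\cG_{\kappa/2}$. Given a variation $\delta X_0$, let
$(\delta X_k,\delta V_k)$ be the variation of the free motion arriving at the $k$-th collision,
evaluated at the unperturbed time $\tau_k$. We prove by induction on $k\le m$ that
$\delta X_0\mapsto\delta X_k$ is invertible and that
\begin{equation}\label{slope}
\Lambda\,\delta V_k=\big(S_k+O(\Lambda^{-1})\big)\delta X_k ,
\end{equation}
where $S_k$ is a symmetric nonnegative matrix, depending continuously on $V_0,\bc_1,\dots,\bc_k$.
These data range in a compact set. For $k=1$, we have $\delta X_1=\delta X_0$ and $S_1=0$.

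Consider the $k$-th collision, between $i$ and $j$. Let $E\subset\rr^{3N}$ be the plane of the vectors
with components $(e,-e)$ in the slots $(i,j)$, with $e\perp z$, and $0$ elsewhere. Define $E'$ in the
same way with $z'$. Let $\pp$ be the orthogonal projection onto $E^\perp$. Let $U:E^\perp\to E'^\perp$ be
the isometry which sends $(z,-z)$ to $(z',-z')$ and does not act on the center of mass of the pair, nor
on the other particles. Let $(\delta X',\delta V')$ be the variation of the outgoing free motion, also
evaluated at time $\tau_k$. Then
\begin{align*}
\delta X'&=U\pp\,\delta X_k+O\big(|(1-\pp)\delta X_k|+|\delta V_k|\big),\\
\delta V'&=U\pp\,\delta V_k+\Gamma(1-\pp)\delta X_k+B\,\delta V_k ,
\end{align*}
where $\Gamma:E\to E'$ and $B:\rr^{3N}\to E'$ depend continuously on the collision. Indeed, a variation of
the positions in $E^\perp$ only translates the collision in space and time. Also, the component of
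$\delta V'$ in $E'^\perp$ is given by the conservation of momentum and of $|z|$. By Lemma \ref{scat},
$\Gamma$ is invertible.

Put $s=t_{k+1}-t_k\in[\kappa/4,T]$, so that $\delta X_{k+1}=\delta X'+s\Lambda\delta V'$ and
$\delta V_{k+1}=\delta V'$. Write $\delta X_k=x+\beta/\Lambda$, with $x\in E^\perp$ and $\beta\in E$.
By \eqref{slope}, up to errors $O((|x|+|\beta|)/\Lambda)$,
\begin{align*}
\Lambda\,\delta V_{k+1}&=U\pp S_kx+(\Gamma\beta+BS_kx),\\
\delta X_{k+1}&=U(I+s\pp S_k)x+s(\Gamma\beta+BS_kx).
\end{align*}
In each line, the first term belongs to $E'^\perp$ and the second one to $E'$. On $E^\perp$, the map
$\pp S_k$ is symmetric and nonnegative, so that $I+s\pp S_k$ has an inverse of norm at most $1$. Hence
$(x,\beta)\mapsto\delta X_{k+1}$ is a small perturbation of a block triangular map with a bounded
inverse. We obtain \eqref{slope} at rank $k+1$, with
$$
S_{k+1}=U\pp S_k(I+s\pp S_k)^{-1}U^{-1}\ \hbox{ on }E'^\perp,\qquad S_{k+1}=s^{-1}I\ \hbox{ on }E'.
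$$
This matrix is symmetric and nonnegative. We also obtain
\begin{equation}\label{back}
|\delta X_k|+\Lambda|\delta V_k|+|\delta X'|+\Lambda|\delta V'|\le C|\delta X_{k+1}|,
\end{equation}
and the Jacobian of $\delta X_k\mapsto\delta X_{k+1}$ is
$\Lambda^2s^2|\det\Gamma|\det(I+s\pp S_k)(1+O(\Lambda^{-1}))$.

\step2 Consider the $C^1$ map $\Theta(X_0)=(\tau_m,X(\tau_m))$. It sends $\cG_{\kappa/2}$ into the
product of $\rr$ and of the hypersurface $\{|x_i-x_j|=1\}$, where $(i,j)$ is now the $m$-th colliding pair
(we take the disjoint union over the pairs). A variation $(\delta\tau,\delta x)$ of $\Theta$ corresponds to
$\delta X_m=\delta x-V(\tau_m)\delta\tau$, and this correspondence has a Jacobian proportional to
$|z\cdot\nu|$. By Step 1, $\Theta$ is a local diffeomorphism with Jacobian
\begin{equation}\label{jac}
\Lambda^{2(m-1)}\,\mathcal J(V_0,\bc_1,\dots,\bc_m)\,(1+O(\Lambda^{-1})),
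\end{equation}
where $\mathcal J$ is positive, continuous, and does not depend on $L$.

Let $X_0\in\cG_\kappa$ and $|A|\le\eta$. We lift by $\Theta$, starting from $X_0$, the path
$r\in[0,1]\mapsto(\tau_m,R_{rA}X(\tau_m))$. Along the lift, $|\delta X_m|\le C\eta$. As long as it stays in
$\cG_{\kappa/2}$, \eqref{slope} and \eqref{back} show that each free motion preceding the $m$-th collision
moves by $O(\eta)$ in position and $O(\eta/\Lambda)$ in velocity. The entries and exits being transversal,
their times and positions move by $O(\eta)$. By (S), if $\eta$ is small and $L$ is large, the lift stays
in a compact subset of $\cG_{\kappa/2}$. It thus exists up to $r=1$, and we call $\phi_A(X_0)$ its endpoint.

From now on, $o(1)$ is a quantity tending uniformly to $0$ as $L\to\infty$ and then $\eta\to0$. The map
$\phi_A:\cG_\kappa\to\cG_{\kappa/2}$ has the following properties.
\begin{itemize}
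\item[(a)] It is injective, by uniqueness of the lift of the reversed path.
\item[(b)] It moves $\bc_1,\dots,\bc_m$ by $O(\eta)$ and, by (S), $\br_0,\dots,\br_{m-1}$ by $o(1)$.
\item[(c)] Its Jacobian is $1+o(1)$. Indeed, locally $\phi_A=\Theta^{-1}\circ R_A\circ\Theta$, the map
$R_A$ preserves the volume, and we use \eqref{jac} and (b).
\item[(d)] The $m$-th entry state issued from $\phi_A(X_0)$ has the positions of $R_AZ_m$, and velocities
which differ from those of $R_AZ_m$ by $O(\eta/\Lambda)$.
\end{itemize}

\step3 Let $\e_\kappa$ denote quantities of which the $\limsup$, as $L\to\infty$ and then $\eta\to0$, tends
to $0$ with $\kappa$. Both $\cG_\kappa$ and its image by $\phi_A$ are contained in $\{\tau_m<\Lambda T\}$.
The first one fills this event up to a probability $\e_\kappa$, by Lemma \ref{good}. So does the second
one, by (a) and (c). The initial positions being uniform given $V_0$, a change of variables gives
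$$
\E[\Psi\,G(Z_m)]=\E\big[\big(\Psi\,G(Z_m)\big)\circ\phi_A\;\indiq_{\cG_\kappa}\big]+\e_\kappa .
$$
By (b), $\Psi\circ\phi_A=\Psi+o(1)$. By (d) and (S), $G(Z_m)\circ\phi_A=G(R_AZ_m)+o(1)$ whenever $R_AZ_m$ is
$\kappa$-good. Finally, for $\eta$ small, the image by $R_A$ of the restriction of $\fm$ to the
$\kappa$-regular states is at most $2\fm$. By \eqref{flux} and Lemma \ref{good}, the probability that
$\cG_\kappa$ holds and that $R_AZ_m$ is not $\kappa$-good is thus $\e_\kappa$.
\end{proof}

\section{Comparison with Kac's system}\label{seccomp}

Let $K$ be as in Proposition \ref{kacp}. In this section, $C$ depends only on $f_0$ and $T$. We take $N$
so large that $\rho_z\le1$ whenever $|z|\le2\sqrt{KN}$. We call $P^{(m)}$ the conditional law of $\br_m$
under $P$, given all that precedes it in the record.

\begin{prop}\label{ent}
Almost surely on $\{|V_0|^2<KN\}$, we have $H(P^{(0)}|q^{(0)})\le C$ and, if there is an $m$-th collision,
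with pair $(i,j)$,
$$
H(P^{(m)}|q^{(m)})\le\e_m:=\frac CN\big(\jv{v_i}^2+\jv{v_j}^2\big).
$$
\end{prop}

\begin{proof}
Let $m\ge1$ and say that the pair is $(1,2)$. Let $\Psi\ge0$ and $G$ be as in Proposition \ref{central},
with $\Psi$ supported in $\{|V_0|^2<KN,\ t_m<T\}$. We will show that
\begin{equation}\label{goal}
\E_P[\Psi\,G(\br_m)]\le\E_P\big[\Psi\,\big(\log q^{(m)}(e^G)+\e_m\big)\big].
\end{equation}
Since $\Psi$ is arbitrary, this implies that $P^{(m)}(G)-\log q^{(m)}(e^G)\le\e_m$ almost surely, for
all $G$ in a countable dense set. The claim follows.

\step1 Let $A$ be random, with a smooth density supported in $\{|A|\le\eta\}$, and let $\E_A$ be the
corresponding expectation. By Proposition \ref{central}, we may replace $G(Z_m)$ by
$\E_A[G(R_AZ_m)]\indiq_{\cG_\kappa}$.

Fix the coordinates $(\nu,V)$ of a $\kappa$-regular entry state $Z$, and let $2w$ be the outgoing relative
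velocity of $R_AZ$. By Lemma \ref{scat}, if $\eta$ is small, $w$ has a continuous density on its sphere,
and $e^A\nu$ is a continuous function of $w$. Put $u_k=v_k-(v_1+v_2)/2$, which is nonzero for almost all
$V$. The outgoing line of the pair $(a,k)$, with $a\in\{1,2\}$ and $k\ge3$, is $(y_k+h_{ak},z_{ak})$. Here
$z_{ak}$ is as in Lemma \ref{indep}-(ii), $h_{ak}$ is a function of $w$, and $y_k$ is the difference
between the midpoint of the pair and $x_k$. Under $\fm$, the $y_k$ are independent and uniform. The mark
$\xi_{12}$ of the pair $(1,2)$ is a function of $w$ only. We set
$$
G^\circ(w)=\int G\big(\xi_{12},(\xi_{ak})\big)\prod_{a,k}\lambda_{z_{ak}}(d\xi_{ak}).
$$
By Lemma \ref{indep}-(ii) and dominated convergence in $(\nu,V)$, the difference
$\E_A[G(R_AZ)]-\E_A[G^\circ]$ tends to $0$ in $L^1(\fm)$, on the $\kappa$-regular states, if $G$ is a
product. The same is true for all continuous $G$, by the Stone--Weierstrass theorem.

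\step2 We still fix $(\nu,V)$, with $|V|^2\le KN$, and we bound $\E_A[G^\circ]$. Put
$$
G_1(\xi,w)=\log\int e^{G(\xi,(\xi_{ak}))}\prod_{a,k}q_{z_{ak}}(d\xi_{ak}).
$$
This function is continuous and does not depend on $L$. The entropy inequality gives
$$
G^\circ(w)\le G_1(\xi_{12},w)+\sum_{a,k}H(\lambda_{z_{ak}}|q_{z_{ak}}).
$$
We have $|z_{ak}|\le r_k:=|v_k|+(|v_1|^2+|v_2|^2)^{1/2}$. Moreover, $z_{ak}/|z_{ak}|$ has a density, because
a central projection of a sphere is a local diffeomorphism off a null set. By Lemma \ref{law}-(ii)-(iii),
$$
\limsup_L\E_A\sum_{a,k}H(\lambda_{z_{ak}}|q_{z_{ak}})\le C\sum_k\frac{r_k^2}{N^2}
\le\frac CN\big(\jv{v_1}^2+\jv{v_2}^2\big).
$$
Next, by Lemma \ref{count}, under any limit point of the law of $(\xi_{12},w)$, the conditional law of
$\xi_{12}$ given $w$ is at most $\sigma_{2w}$ on $\cM\setminus\{\partial\}$. By Lemma \ref{law}-(iii), its
entropy relative to $q_{2w}$ is at most $C|v_1-v_2|/N$. We use the entropy inequality once more. Writing
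$q^w=q_{2w}\otimes\bigotimes q_{z_{ak}}$, we find
$$
\limsup_L\E_A[G^\circ]\le\E_A[\log q^w(e^G)]+\e_m .
$$

\step3 By Steps 1 and 2 and dominated convergence,
$$
\big(\E_A[G(R_AZ)]-\E_A[\log q^w(e^G)]-\e_m\big)_+\to0
$$
in $L^1(\fm)$, on the $\kappa$-regular states with $|V|^2\le KN$. By \eqref{flux}, the same convergence holds
under the law of $Z_m$. As $\eta\to0$, $\log q^w(e^G)$ tends uniformly to $\log q^{(m)}(e^G)$, which is a
continuous function of $\bc_m$. Letting $L\to\infty$, then $\eta\to0$, then $\kappa\to0$, we get
\eqref{goal}.

\step4 For $m=0$, let $\Psi\ge0$ be a continuous function of $V_0$, supported in $\{|V_0|^2<KN\}$. By Lemma
\ref{indep}-(i) and the Stone--Weierstrass theorem, we may replace $G(\br_0)$ by its integral with respect
to $\bigotimes_{k<l}\lambda_{v_k-v_l}$. This integral is at most
$\log q^{(0)}(e^G)+\sum_{k<l}H(\lambda_{v_k-v_l}|q_{v_k-v_l})$. We apply Lemma \ref{law}-(ii)-(iii) under the
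measure $\Psi f_0^{\otimes N}$, conditionally on $|v_k-v_l|$. This gives \eqref{goal}, with
$CN^{-2}\sum_{k<l}|v_k-v_l|^2\le C$ in place of $\e_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr1}]
Tightness was obtained in Subsection \ref{record}, and each limit point $P_N$ is the image of some limit
$P$ of the laws of the records. Let $Y_m$ be the sum defining $Y$, restricted to the first $m$ collisions.
It is known before $\br_m$ is drawn. Define a law $\hat P$ as follows. We start from
$V_0\sim f_0^{\otimes N}$ and obey (R). We draw $\br_m$ according to $P^{(m)}$ if $|V_0|^2<KN$ and
$Y_m\le KN$, and according to $q^{(m)}$ otherwise. By the chain rule and Proposition \ref{ent},
$$
H(\hat P|Q)\le C+\frac CN\,KN\le C .
$$
For any event $B$, the entropy inequality gives
\begin{equation}\label{contig}
\hat P(B)\le\frac{H(\hat P|Q)+\log2}{\log(1/Q(B))}.
\end{equation}
The laws $P$ and $\hat P$ coincide on $\Omega$, and $\hat P(\Omega^c)\le C/\log N$ by \eqref{contig} and
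Proposition \ref{kacp}-(i). It remains to take for $\hat P_N$ the law of the velocity process under $\hat P$.
The last assertion follows from \eqref{contig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr2}]
On good trajectories, $V(\Lambda t)$ and $\bar V^L_t$ differ by at most two components, and no speed exceeds
$|V_0|$. Their empirical measures are thus at distance at most $4|V_0|/N$, and we may work with $\bar V^L$.
Since $t\mapsto f^\Phi_t$ is continuous, the set $A_N=\{\sup_{[0,T]}\cW_1(\mu^N_t,f^\Phi_t)\ge\e\}$ is closed
in the Skorokhod space. Hence $\limsup_L\Pr(\bar V^L\in A_N)\le P_N(A_N)$ for some limit point $P_N$. But
$Q_N(A_N)\to0$ by Proposition \ref{kacp}-(ii), so that $P_N(A_N)\to0$ by Theorem \ref{mr1}.
\end{proof}

\section{The weak coupling limit}\label{secweak}

Put $g^\alpha_t=f^{\alpha\Phi}_{T_\alpha t}$. Theorem \ref{mr2}, applied to $\alpha\Phi$ on $[0,T_\alpha T]$,
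reduces Theorem \ref{mr3} to the following statement.

\begin{prop}\label{graz}
Under the assumptions of Theorem \ref{mr3}, $\sup_{[0,T]}\cW_1(g^\alpha_t,f_t)\to0$ as $\alpha\to0$.
\end{prop}

We write $g_*=g(v_*)$, $\nabla^-=\nabla_v-\nabla_{v_*}$ and, for a vector field $p$, $p^-=p(v)-p(v_*)$. We set
$$
\cL=\nabla^-\cdot a(z)\nabla^-=4|z|^{-3}\Delta_S,\qquad
D(g)=2\iint a\,\nabla^-\sqrt{gg_*}\cdot\nabla^-\sqrt{gg_*}\;dv\,dv_*,
$$
where $\Delta_S$ is the Laplacian in the variable $z/|z|\in S^2$. We use two known inequalities. By
Desvillettes \cite[Theorem 1]{d}, for any probability density $g$,
\begin{equation}\label{desv}
\int|\nabla\sqrt g|^2\jv v^{-3}dv\le C(1+D(g)),
\end{equation}
where $C$ depends only on upper bounds of $m_2(g)$ and $H(g)$. By Bolley and Villani \cite{bv} and the
Gaussian bound in \eqref{reg},
\begin{equation}\label{pins}
\|\jv v(g-f_t)\|_{L^1}^2\le CH(g|f_t).
\end{equation}

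\begin{proof}[Proof of Proposition \ref{graz}]
Let $\cB^\alpha$ and $\cE^\alpha$ be the operator and the functional associated with $\alpha\Phi$, both
multiplied by $T_\alpha$. We write $r=|z|$ and $\cE^\alpha_t=\cE^\alpha(g^\alpha_t\otimes g^\alpha_t)$.

\step1 During a collision, the relative position solves $\ddot y=-2\alpha\nabla\Phi(y)$. If $r^2/\alpha$ is
large enough, the collision lasts at most $C/r$, and $|z'-z|\le C\alpha/r$. Hence $\theta\le C\alpha/r^2$ for
all $r>0$. Comparing with the straight line, we also get $\theta/\alpha\to2r^{-2}|\nabla\bar\Phi(b)|$,
uniformly in $b$ and locally uniformly in $r>0$. Now expand a $C^2$ function $\psi$ on the collision sphere.
The first order term vanishes by rotational symmetry, and the second order term is
$\frac14(\int\theta^2db)\Delta_S\psi$. By our choice of $T_\alpha$,
\begin{equation}\label{conv}
\cB^\alpha\psi\to\cL\psi\ \hbox{ locally uniformly on }\{z\ne0\},\qquad
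|\cB^\alpha\psi|\le C\sup\big(r^{-2}|\nabla\psi|+r^{-1}|\nabla^2\psi|\big),
\end{equation}
the supremum being taken over the collision sphere.

Let $\chi_\delta$ be a smooth function of $r$, with values in $[0,1]$, equal to $1$ on $[0,\delta/2]$ and to
$0$ on $[\delta,\infty)$, where $\delta\le1$. Assume that $|\nabla^2\varphi|\le C\jv v^q$. For $r\le1$, a
collision changes $\varphi\oplus\varphi$ by at most $Cr^2\theta\jv v^q$, and
$T_\alpha r(r^2\theta)^2\le Cr$. By the symmetry of $\cB^\alpha$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{near}
\Big|\iint\chi_\delta\,\cB^\alpha(\varphi\oplus\varphi)\,g^\alpha_tg^\alpha_{t*}\Big|
\le C\sqrt{\delta\,\cE^\alpha_t}\;m_q(g^\alpha_t).
\end{equation}

\step2 By Proposition \ref{kacp}, the energy and the entropy of $g^\alpha_t$ are bounded, and
$\int_0^T\cE^\alpha_tdt\le C$. Use \eqref{near} with $\delta=1$, and \eqref{conv} for $r\ge1/2$. With
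$\varphi=\jv v^p$, this gives
$\frac d{dt}m_p(g^\alpha_t)\le C_p(1+\sqrt{\cE^\alpha_t})m_p(g^\alpha_t)$. All the moments are thus bounded,
uniformly in $\alpha$ and $t\le T$. With $\varphi\in C^2_b$, it gives equicontinuity in time. Along a
subsequence, $g^\alpha$ therefore converges in $\cW_1$, uniformly on $[0,T]$, to some $g$ with bounded moments.
We have to show that $g=f$.

For a positive function $u$, we have $(\sqrt G-\sqrt{G'})^2\ge G(1-u'/u)+G'(1-u/u')$, where the primes denote
the values after collision. Hence $\cE^\alpha(G)\ge-2\int G\,\cB^\alpha u/u$. Take $u$ smooth, depending on
time, and equal to $1$ outside a compact subset of $\{z\ne0\}$. By \eqref{conv},
$$
\liminf_{\alpha\to0}\int_0^t\cE^\alpha_sds\ge-2\int_0^t\!\!\iint g_sg_{s*}\frac{\cL u}u\,ds .
$$
The supremum of the right-hand side over $u$ is $\int_0^tD(g_s)ds$, by the Donsker--Varadhan formula
\cite{dv} for $\Delta_S$ on each collision sphere. Proposition \ref{kacp}-(iii) thus yields
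\begin{equation}\label{hthm}
H(g_t)+\int_0^tD(g_s)ds\le H(f_0).
\end{equation}
Put $p=\nabla\log f$ and $\zeta=\nabla\log(g/f)$. By \eqref{desv} and \eqref{reg}, the quantity
$I_t=\int g_t|\zeta_t|^2\jv v^{-3}dv$ is integrable on $[0,T]$. All the moments being bounded, so is
$\int g_t|\zeta_t|\jv v^kdv$ for each $k$. Also, \eqref{reg} implies that
\begin{equation}\label{ap}
|a(z)p^-|\le C\jv v^2,\qquad|\log f_t|+|\partial_t\log f_t|\le C\jv v^2 .
\end{equation}
These bounds justify the integrations by parts below.

\step3 We test the equation of $g^\alpha$ against $\log f_t$, and we split the collision term using
$\chi_\delta$. The part with $\chi_\delta$ is $O(\sqrt\delta)$ by \eqref{near}. In the other part we let
$\alpha\to0$, using \eqref{conv}. We then integrate by parts, noting that $a\nabla^-\chi_\delta=0$, and we let
$\delta\to0$. This gives
$$
\int g_t\log f_t=H(f_0)+\int_0^t\Big[\int g\,\partial_s\log f-\frac12\iint gg_*\,ap^-\cdot(\zeta^-+p^-)\Big]ds .
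$$
By \eqref{landau}, $\int g\,\partial_s\log f=-\iint gf_*\,\zeta\cdot ap^-$. Furthermore,
$D(g)=\frac12\iint gg_*\,a(\zeta^-+p^-)\cdot(\zeta^-+p^-)$. Subtracting from \eqref{hthm} and using the symmetry
in $(v,v_*)$, we find
\begin{equation}\label{rel}
H(g_t|f_t)\le\int_0^t\Big[-\frac12\iint gg_*\,a\zeta^-\cdot\zeta^--\iint g\,(g-f)_*\,\zeta\cdot ap^-\Big]ds .
\end{equation}
By \eqref{ap} and \eqref{pins}, the second term in the bracket is at most
$C\|g-f\|_{L^1}\sqrt{m_7(g)I}\le C\sqrt{H(g|f)\,I}$.

\step4 The matrix $\tilde a(z)=\jv z^{-3}|z|^2\Pi_z$ is smooth, bounded together with its derivatives, and
satisfies $\tilde a\le a$. Hence
$$
\frac12\iint gg_*\,a\zeta^-\cdot\zeta^-\ge\int g\,(\tilde a*g)\zeta\cdot\zeta-\iint\tilde a\,(g\zeta)\cdot(g\zeta)_* .
$$
With $h=g-f$, we have $g\zeta=\nabla h-hp$. After integrating by parts in $v$ and $v_*$, the last term is at
most $C\|\jv vh\|_{L^1}^2\le CH(g|f)$ in absolute value.

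Next, the energy and the entropy of $g$ are bounded. There are thus $R,\e>0$ such that for all $v\in\rd$ and
all unit vectors $e$, the set $\{v_*:|v_*|\le R,\ |(v-v_*)\times e|\ge\e\}$ has $g$-measure at least $1/2$.
Since $\tilde a(z)e\cdot e=\jv z^{-3}|z\times e|^2$, this shows that $\tilde a*g\ge c\jv v^{-3}$ as a quadratic
form. The bracket in \eqref{rel} is therefore at most
$$
-cI+CH(g|f)+C\sqrt{H(g|f)\,I}\le CH(g|f).
$$
The function $t\mapsto H(g_t|f_t)$ being bounded, Gronwall's lemma shows that it vanishes.
\end{proof}

\end{document}
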